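\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Atom-Atom Scattering in a Harmonic Waveguide of Arbitrary Width:
A Levinson Theorem for Confinement Induced Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
T. Bergeman, M. G. Moore and M. Olshanii [Phys. Rev. Lett. {\bf 91}, 163201 (2003)] found
the confinement induced resonance (CIR) numerically for two model potentials, and identified
it at zero range with a Feshbach resonance. Here we treat general central potentials, with no
restriction on the ratio of their range to the width of the guide. For potentials with an
impenetrable core we prove that at least $N_2+N_4+\cdots+\theta(a)$ resonances occur as the
trap frequency rises from zero to infinity, and that this is their net number. Here $N_\ell$
counts the free-space bound states of angular momentum $\ell$, $a$ is the scattering length,
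and $\theta$ is the step function. The net number of closed-channel level crossings is
instead $N_0+N_2+N_4+\cdots$. We also prove that the $j$th level in the guide is always more
strongly bound than the $j$th $s$-wave level in free space, and that the one-dimensional
scattering length obeys the optimal bound $a_{1D}<a$ whenever the guide has just $N_0$ bound
states.
\end{abstract}
\maketitle

Ultracold atoms in narrow optical tubes have brought one-dimensional models such as the
Tonks-Girardeau and super-Tonks-Girardeau gases into the laboratory
\cite{Kinoshita,Haller09}. Their coupling constant can be tuned by the confinement induced
resonance (CIR) predicted by Olshanii \cite{Olshanii}, and both the resonance and the
associated dimers have been observed \cite{Haller10,Moritz}. For a zero-range interaction
with scattering length $a$,
\begin{equation}\label{olsh}
 g_{1D}=-\frac{\hbar^2}{\mu a_{1D}},\qquad
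 a_{1D}=-\frac{a_\perp^2}{2a}\Big(1-C\frac{a}{a_\perp}\Big),\qquad C=-\zeta(1/2),
\end{equation}
where $\mu$ is the reduced mass and $a_\perp=\sqrt{\hbar/\mu\omega_\perp}$. As the trap
frequency $\omega_\perp$ rises from zero to infinity, this formula gives one resonance if
$a>0$ and none if $a<0$.

Bergeman, Moore and Olshanii \cite{BMO} showed numerically that the resonance persists for a
6-12 potential and a square well. They also showed that at zero range it occurs exactly when
a bound state of the excited transverse modes crosses the lowest threshold. Later analytic
work added the effective range \cite{Naidon} and the higher partial waves, which produce
resonances of their own \cite{Granger,Kim,Giannakeas,Hess}. All of these theories need the
range of the potential to be small compared with $a_\perp$. Beyond that regime there are
numerical results, for hard spheres \cite{Astra} and for atom-ion collisions
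\cite{Melezhik}. To our knowledge it has not been established whether a general potential
has a CIR, how many it has, or whether they correspond to closed-channel crossings.

This Letter addresses these questions without any separation of length scales. The main
result counts the resonances in terms of free-space bound states, in the spirit of Levinson's
theorem \cite{Levinson}. It rests on an explicit isometry from free-space $s$-waves into the
waveguide, which commutes with every central potential and lowers the energy. We combine it
with the standard variational principle for scattering lengths \cite{Kohn,RSO,LY}.

We set $\hbar^2/2\mu=1$ and $\gamma=a_\perp^{-2}$, and measure energies from the lowest
transverse threshold. The relative motion is then governed by
\begin{equation}\label{H}
 H=-\nabla^2+\gamma^2\rho^2-2\gamma+U(r).
\end{equation}
As in Ref.~\cite{BMO}, wave functions are axially symmetric and even in $z$; we take them to
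be real. The potential may be $+\infty$ inside a radius $r_0\ge0$. Outside that radius it is
locally bounded and bounded below, and $U=o(r^{-s})$ at infinity for some $s>3$. We say that
$U$ has a {\it core} if $r^2U(r)\to+\infty$ as $r\to0$. Hard spheres, the 6-12 potential and
the 4-12 atom-ion potential all have cores.

A solution of $H\psi=0$ at threshold has the form
\begin{equation}\label{asym}
 \psi=e^{-\gamma\rho^2/2}F(z)+\psi_\perp,\qquad
 F(z)=\sqrt{2\gamma}\,(A|z|-B)+o(1),
\end{equation}
where $\psi_\perp$ is normalizable and lies in the excited modes. We will see that a solution
with $(A,B)\neq(0,0)$ always exists and that $a_{1D}=B/A$ is unique. We put $a_{1D}=-\infty$
if $A=0$. A {\it CIR} is a value of $\gamma$ at which there is a nonzero solution with $B=0$,
and its multiplicity is the number of independent such solutions. If $A\ne0$, then
$g_{1D}=-\hbar^2/\mu a_{1D}$ is infinite. A solution with $A=B=0$ is decoupled from the
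continuum, and we call it a {\it zero-width} state.

Let $N_\ell$ be the number of free-space bound levels with angular momentum $\ell$, let
$N=N_0+N_2+N_4+\cdots$, and let $E^s_1<E_2^s<\cdots$ be the $s$-wave levels. Let
$E_1\le E_2\le\cdots$ be the $n_b$ negative eigenvalues of $H$. We write $\theta(x)=1$ for
$x>0$ and $\theta(x)=0$ otherwise. Our results are the following.

\medskip
(I) {\it For every $\gamma>0$, $n_b\ge N_0$ and $E_j<E_j^s$ for $j\le N_0$. If $a$ is finite
and $n_b=N_0$, then $a_{1D}<a$. This bound is optimal: if $a$ is finite and $U$ has a core,
then $n_b=N_0$ for large $\gamma$ and $a_{1D}\to a$ as $\gamma\to\infty$.}

\medskip
(II) {\it Suppose that $U$ has a core, that $0<|a|<\infty$, and that in free space there is
no bound state of even $\ell$ at exactly zero energy. Then there is no CIR for small or large
$\gamma$, and the number of CIRs, counted with multiplicity, is at least}
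\begin{equation}\label{count}
 {\cal N}=N_2+N_4+N_6+\cdots+\theta(a).
\end{equation}
{\it In the absence of zero-width states, each CIR is simple and $g_{1D}$ diverges as it is
approached. If the CIRs are also finite in number, then $n_+-n_-={\cal N}$. Here $n_+$ counts
those at which $g_{1D}$ jumps from $+\infty$ to $-\infty$ with increasing $\gamma$, and $n_-$
counts those with the opposite jump.}

\medskip
(III) {\it Under the hypotheses of} (II), {\it the restriction $H_e$ of $H$ to the excited
modes has exactly $N$ negative levels for small $\gamma$ and none for large $\gamma$.}

\medskip
(IV) {\it Zero-width states are exceptional. Let $X$ be the Banach space of bounded radial
functions $v=o(r^{-s})$ with norm $\sup(1+r)^s|v|$. For all $v$ in a dense $G_\delta$ subset
of $X$, the potential $U+v$ has no zero-width state at any $\gamma>0$.}

\medskip
Equation (\ref{H}) also describes the $m=0$ states of a charge in a uniform magnetic field.
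For that problem Lieb showed that the field cannot reduce the binding energy of the lowest
state over all $m$, and Avron, Herbst and Simon proved monotonicity in the field for hydrogen
\cite{AHS}. Statement (I) stays within $m=0$, and extends to excited levels and to the
scattering length.

We start with the isometry. Define
\begin{equation}\label{Y}
 h(z)=\sqrt{1+2\gamma z^2},\qquad Y=e^{-\gamma\rho^2/2}h(z),\qquad
 P=\frac{h''}{h}=\frac{2\gamma}{h^4},\qquad d\nu=\frac{Y^2d^3r}{4\pi}.
\end{equation}
Note that $\int P\,d\nu=\pi/\sqrt{8\gamma}$. Since $(H-U)Y=-PY$, an integration by parts
gives, for compactly supported $f$,
\begin{equation}\label{q}
 \frac{\langle Yf|H|Yf\rangle}{4\pi}=q_\gamma[f]\equiv
 \int\big[|\nabla f|^2+(U-P)f^2\big]d\nu .
\end{equation}
The reason for this choice of $h$ appears in the variables $x=|z|/r$ and $t=\gamma r^2$:
\begin{equation}\label{key}
 Y^2=e^{-t(1-x^2)}(1+2tx^2)=\frac{\partial\Phi}{\partial x},\qquad \Phi=x\,e^{-t(1-x^2)} .
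\end{equation}
As $\Phi$ runs from 0 to 1, {\it the angular mean of $Y^2$ equals one on every sphere}. Thus
$\bar f(r)=\int_0^1f\,\Phi_x\,dx$ is a normalized average, and
$\int f\,d\nu=\int\bar f\,r^2dr$. For radial $f$ the map $f\mapsto Yf$ preserves the norm
and the potential energy, and
\begin{equation}\label{comp}
 q_\gamma[f]=q_s[f]-\int_0^\infty Wf^2r^2dr,\qquad
 q_s[f]=\int_0^\infty(f'^2+Uf^2)\,r^2dr,
\end{equation}
where
\begin{equation}\label{W}
 W(r)=\bar P=2\gamma\int_0^1\frac{e^{-t(1-x^2)}}{1+2tx^2}\,dx>0 .
\end{equation}
By the min-max principle, $E_j$ is at most the $j$th $s$-wave level of $U-W$, which lies
strictly below $E_j^s$. This proves the first sentence of (I).

To reach the threshold we must admit functions $f$ that do not decay. Fix
$\sigma=\sigma_0(1+r)^{-s}$ such that $U\ge-\sigma$ everywhere and $|U|\le\sigma$ at large
$r$, and put
\begin{equation}
 D=\int|\nabla f|^2d\nu,\quad \Lambda=\int(U+2\sigma)f^2d\nu,\quad
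 S=\int\sigma f^2d\nu,\quad \Pi=\int Pf^2d\nu .
\end{equation}
Then $q_\gamma=D+\Lambda-2S-\Pi$ and $S\le\Lambda$. Let ${\cal E}_\gamma$ be the Hilbert
space of locally $H^1$ functions with finite squared norm $D+\Lambda+\Pi$. These functions
vanish inside a hard core. The value $\gamma=0$, for which $Y=1$ and $P=0$, describes free
space. We need four estimates, of which the first two include $\gamma=0$:
\begin{align}
 \overline{(f-\bar f)^2}&\le\tfrac54\min\{1,(2t)^{-1/2}\}\;r^2\,\overline{|\nabla f|^2},
 \label{e1}\\
 (d\bar f/dr)^2&\le\big(1+\min\{1,4/t\}\big)\,\overline{|\nabla f|^2},\label{e2}\\
 \int_{r>R/\sqrt\gamma}Pf^2d\nu&\le\frac cR\,(D+\Pi)\qquad(R\ge1),\label{e3}\\
 \Pi&\le\frac D2+\Big(\int Pf\,d\nu\Big)^2\Big/\int P\,d\nu .\label{e4}
\end{align}
The letter $c$ denotes constants independent of $f$. In (\ref{e3}) it is a pure number.

In spherical coordinates $|\nabla f|^2=f_r^2+(1-x^2)f_x^2/r^2$. By Hoeffding's covariance
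identity, the left side of (\ref{e1}) equals
$\iint f_x(x)f_x(x')\,\Phi(x_<)[1-\Phi(x_>)]\,dx\,dx'$. The kernel is symmetric and
nonnegative, so this is at most $\int f_x^2K\,dx$ with
$K=(1-\Phi)\int_0^x\Phi+\Phi\int_x^1(1-\Phi)$. From (\ref{key}),
$\int_0^x\Phi\le\Phi\min\{x/2,1/(2tx)\}$ and $1-\Phi\le(1-x)(1+2tx)$. Hence
\begin{equation}
 K\le\frac52(1-x)\Phi=\frac52\,\frac{x}{(1+x)(1+2tx^2)}\,(1-x^2)\Phi_x .
\end{equation}
Since $x/(1+x)\le1/2$ and $x/(1+2tx^2)\le1/(2\sqrt{2t})$, we obtain (\ref{e1}). Next,
$\Phi_r=-(2t/r)(1-x^2)\Phi$ vanishes at $x=0$ and $x=1$, so that
\begin{equation}
 \frac{d\bar f}{dr}=\overline{f_r}-\int_0^1f_x\Phi_r\,dx
 =\overline{f_r+b\sqrt{1-x^2}\,f_x/r},\qquad b=\frac{2tx\sqrt{1-x^2}}{1+2tx^2}.
\end{equation}
Here $\overline{b^2}\le2t\int_0^1(1-x^2)e^{-t(1-x^2)}dx\le\min\{1,4/t\}$, where the last
bound uses $1-x\le1-x^2\le2(1-x)$. The Schwarz inequality gives (\ref{e2}).

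The other two estimates are scale invariant, so we take $\gamma=1$. With
$\alpha=\arctan(\sqrt2z)$ we have $h^2f_z^2dz=\sqrt2f_\alpha^2d\alpha$ and
$Ph^2dz=\sqrt2\,d\alpha$. The region $|z|>R/\sqrt2$ has length less than $2/R$ in $\alpha$,
and $\sup_\alpha f^2\le c\int(f_\alpha^2+f^2)d\alpha$. This region therefore contributes at
most $c(D+\Pi)/R$ to $\Pi$. Expanding
$\int|\nabla_\rho f-\boldsymbol\rho f|^2e^{-\rho^2}d^2\rho\ge0$ gives
$\int\rho^2f^2e^{-\rho^2}d^2\rho\le\int(f_\rho^2+2f^2)e^{-\rho^2}d^2\rho$. As $P\le2$, the
region $\rho>R/\sqrt2$ contributes at most $4(D+\Pi)/R^2$, and (\ref{e3}) follows.

For (\ref{e4}) we may subtract a constant from $f$ and assume $\int Pf\,d\nu=0$. Write
$f=f_0(z)+f_\perp$, where the subscript 0 denotes the transverse average with weight
$e^{-\gamma\rho^2}$. Neither $D$ nor $\Pi$ has cross terms. The function $f_0$ is even and
has zero mean on $|\alpha|<\pi/2$, so $\Pi[f_0]\le D[f_0]/4$. The transverse gap is $4\gamma$
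and $P\le2\gamma$, so $\Pi[f_\perp]\le D[f_\perp]/2$. This proves (\ref{e4}).

Two consequences of (\ref{e1}) and (\ref{e2}) hold uniformly in $\gamma\ge0$:
\begin{equation}\label{tail}
 |\bar f(r')-\bar f(r)|^2\le\frac{2D_{>r}}{r}\quad(r'>r),\qquad
 \int_{r>R}\sigma f^2d\nu\le cR^{3-s}(D+S)\quad(R\ge1),
\end{equation}
where $D_{>r}$ is the part of $D$ from outside radius $r$. The first is the Schwarz
inequality applied to (\ref{e2}). It bounds $\bar f^2$ by $c(D+S)$ for $r\ge1$, and with
(\ref{e1}) this gives the second. In particular, the limit $A(f)=\bar f(\infty)$ exists, and
$A^2\le\epsilon D+c_\epsilon S$ for every $\epsilon>0$.

Let ${\cal E}^0_\gamma$ be the subspace on which $A=0$. If such a function is cut off between
radii $R$ and $2R$, the gradient of the cutoff contributes at most $cD_{>R}$, by (\ref{e1})
and (\ref{tail}). Compactly supported functions are thus dense in ${\cal E}^0_\gamma$. For
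$\gamma>0$ we also have $A(f)=f_0(\infty)$, because both functionals are continuous and they
agree on functions that are constant outside a ball.

By (\ref{e3}), (\ref{tail}) and Rellich's theorem, $q_\gamma$ differs from the squared norm
by a compact form. It therefore obeys the Fredholm alternative and has a finite {\it index},
defined as the largest dimension of a subspace on which it is negative definite. By
(\ref{q}) and density, its index on ${\cal E}_\gamma^0$ is $n_b$ for $\gamma>0$ and $N$ for
$\gamma=0$.

We can now connect $q_\gamma$ with scattering. By a threshold solution we mean precisely
$\psi=Yf$, where $f\in{\cal E}_\gamma$ and $q_\gamma(f,\varphi)=0$ for all
$\varphi\in{\cal E}^0_\gamma$. The part $\psi_\perp=Yf_\perp$ is normalizable because of the
transverse gap. The function $F=hf_0$ obeys $F''=h\,(Uf)_0$ at large $|z|$, and there
$\int|zF''|dz\le c\int\sigma|f|d\nu<\infty$. This yields (\ref{asym}) with $A=A(f)$, and also
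$F'=\sqrt{2\gamma}A+o(1/z)$ as $z\to+\infty$. It follows that
$h^2f_0'=hF'-h'F\to2\gamma B$. Let $\chi(z)$ be smooth and even, zero for $|z|<R$ and one for
$|z|>R+1$, with $R$ large. Since $(h^2f_0')'=h^2[(U-P)f]_0$ on its support,
$q_\gamma(f,\chi)=(4\gamma)^{-1}\int(h^2f_0'\chi)'dz=B$. Consequently
\begin{equation}\label{flux}
 q_\gamma(f,\varphi)=B(f)A(\varphi)\qquad\mbox{for all }\varphi\in{\cal E}_\gamma .
\end{equation}
The left side is symmetric, so all solutions have proportional pairs $(A,B)$. By the Fredholm
alternative on ${\cal E}_\gamma^0$, either there is a solution with $A=1$, or there is one
with $A=0$ and $B\ne0$.

Equation (\ref{flux}) gives a resonance criterion that is exact for every potential: {\it a
CIR occurs precisely when $q_\gamma$ has a kernel on ${\cal E}_\gamma$}, and its multiplicity
is the dimension of that kernel. It also shows that for any real $\tau$ the index of
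$q_\gamma-\tau A^2$ on ${\cal E}_\gamma$ is
\begin{equation}\label{index}
 M_\gamma(\tau)=n_b+\theta(\tau-a_{1D}).
\end{equation}
Indeed, a solution with $A=1$ is orthogonal to ${\cal E}_\gamma^0$ with respect to this form,
which takes on it the value $a_{1D}-\tau$. A solution with $A=0$ and $B\neq0$ is orthogonal
to ${\cal E}^0_\gamma$ but not to $\chi$. Adding a large multiple of it, of the right sign,
to $\chi$ then gives the one further negative direction.

We write $M^+_\gamma(\tau)$ for the index plus the dimension of the kernel. This is the
largest dimension of a subspace on which the form is nonpositive. The same reasoning applies
to the radial form $q_s$, whose zero-energy solution behaves as $1-a/r$. For finite $a$ it
gives
\begin{equation}\label{indexs}
 M_s(\tau)=M_s^+(\tau)=N_0+\theta(\tau-a)\quad(\tau\ne a),\qquad M^+_s(a)=N_0+1 .
\end{equation}
Since $W>0$, Eq.~(\ref{comp}) implies
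\begin{equation}\label{lower}
 M_\gamma(\tau)\ge M^+_s(\tau)\qquad\mbox{for all }\gamma>0 .
\end{equation}
At $\tau=a$ this reads $n_b+\theta(a-a_{1D})\ge N_0+1$, which proves the second sentence of
(I).

To count resonances we follow the index as $\gamma$ varies. Suppose that
$q_{\gamma_n}-\tau A^2\le0$ on subspaces of a fixed dimension $k$. We claim that:
\begin{itemize}
\item[(a)] if $\gamma_n\to\gamma$ with $0<\gamma<\infty$, then $k\le M^+_\gamma(\tau)$;
\item[(b)] if $\gamma_n\to\infty$ and $U$ has a core, then $k\le M_s^+(\tau)$;
\item[(c)] if $\gamma_n\to0$, $\tau=0$, and $\int Pf\,d\nu=0$ on the subspaces, then $k\le N$
under the hypotheses of (II).
\end{itemize}
In each case we choose bases that are orthonormal with respect to $S$, and first bound
$\Pi$. In case (a), Eq.~(\ref{e3}) with large $R$ gives $\Pi\le D/2+cS$. In case (c),
Eq.~(\ref{e4}) gives $\Pi\le D/2$. In case (b), on the ball $r<R/\sqrt{\gamma_n}$ we have
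$P\le2\gamma_n\le2R^2/r^2=o(1)\,U$ for each fixed $R$. With (\ref{e3}) this gives
$\Pi\le o(1)(D+\Lambda)$. In all three cases the inequality $D+\Lambda\le2S+\Pi+\tau A^2$
now shows that $D+\Lambda+\Pi$ stays bounded on the bases.

In case (a) the weights converge locally uniformly. Along a subsequence, the basis functions
converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By (\ref{e3}) and
(\ref{tail}), the quantities $S$, $\Pi$ and $A$ converge, so the limits are still
orthonormal. The terms $D$ and $\Lambda$ are lower semicontinuous. The limiting form is
therefore nonpositive on a space of dimension $k$, which proves (a).

In case (b) we use the averages $\bar f_n$ in place of $f_n$. By (\ref{e1}),
$S[f_n-\bar f_n]\le c\gamma_n^{-1/2}D\to0$. By (\ref{e2}) and convexity,
$D[\bar f_n]\le2D[f_n]$ and $\Lambda[\bar f_n]\le\Lambda[f_n]$. On radial functions these
forms do not depend on $\gamma$. Along a subsequence the averages thus converge as before to
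orthonormal radial limits, and $A$ converges. Outside any fixed radius the factor in
(\ref{e2}) tends to one, while $\Pi\to0$. Hence each limit $f$ satisfies
$q_s[f]\le\liminf q_{\gamma_n}[f_n]$, and so does each linear combination. This proves (b).

In case (c) we obtain orthonormal limits as in (a), but $\Pi$ need not tend to zero. Put
$T=D-\Pi$, and let $\varphi$ be smooth with compact support. By (\ref{e4}),
$T[f_n-\varphi]\ge-(\int P\varphi\,d\nu)^2/\int P\,d\nu$, which tends to zero. Therefore
\begin{equation}
 \liminf T[f_n]\ge\lim\big(2T(\varphi,f_n)-T[\varphi]\big)
 =\frac1{4\pi}\int\big(2\nabla\varphi\cdot\nabla f-|\nabla\varphi|^2\big)d^3r .
\end{equation}
Letting $\nabla\varphi$ approach $\nabla f$ in $L^2$, we find that $q_0\le0$ on the span of
the limits. Moreover, $P\ge2\gamma_n/81$ in the shell $1<\sqrt{\gamma_n}\,r<2$. Since $\Pi$
is bounded, $\bar f_n^2\le c\sqrt{\gamma_n}$ somewhere in this shell. By (\ref{tail}) the
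limits obey $\bar f^2\le c/r$, so they lie in ${\cal E}_0^0$. On that space $q_0$ has index
$N$, and the hypotheses of (II) exclude a kernel. This proves (c).

The limit of tight confinement follows at once. By (b) and (\ref{lower}), for each
$\tau\ne a$ and all large $\gamma$ we have
$M_\gamma(\tau)=M^+_\gamma(\tau)=N_0+\theta(\tau-a)$. Comparison with (\ref{index}) at the
two values $\tau=a\pm\epsilon$ gives $n_b=N_0$ and $|a_{1D}-a|\le\epsilon$. This completes
the proof of (I). At $\tau=0$ we get
\begin{equation}\label{strong}
 M_\gamma(0)=M_\gamma^+(0)=N_0+\theta(-a)\qquad\mbox{for large }\gamma .
\end{equation}

For weak confinement, (c) gives $M_\gamma^+(0)\le N+1$, because the constraint removes at
most one dimension. For the converse, choose an $N$-dimensional space of compactly supported
functions on which $q_0$ is negative definite. The same is true of $q_\gamma$ for small
$\gamma$. Add a smooth radial function that vanishes on a ball containing their supports and
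the core, and equals one at large $r$. On it, $q_\gamma=O(1)-\pi/\sqrt{8\gamma}<0$. Thus
\begin{equation}\label{weak}
 M_\gamma(0)=M^+_\gamma(0)=N+1\qquad\mbox{for small }\gamma .
\end{equation}

At intermediate $\gamma$, a maximal negative subspace can be chosen to consist of functions
that are constant outside a ball. On such functions the form is continuous in $\gamma$.
Together with (a), this gives
\begin{equation}\label{semi}
 M_\gamma(\tau)\le M_{\gamma'}(\tau)\le M^+_{\gamma'}(\tau)\le M^+_\gamma(\tau)
 \qquad\mbox{for }\gamma'\mbox{ near }\gamma .
\end{equation}
So $M_\gamma(0)$ is locally constant away from the CIRs, and across an isolated CIR it
changes by at most the multiplicity. By (\ref{strong}) and (\ref{weak}) its total decrease is
\begin{equation}
 (N+1)-\big(N_0+\theta(-a)\big)={\cal N},
\end{equation}
and there are at least ${\cal N}$ resonances.

Now consider a CIR with no zero-width state. The functional $A$ is injective on the kernel,
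so the CIR is simple and $a_{1D}=0$. By (\ref{flux}) the forms with $\tau=\pm\epsilon$ have
no kernel there. Equations (\ref{index}) and (\ref{semi}) then show that nearby $n_b$ is
constant and $|a_{1D}|\le\epsilon$, so that $g_{1D}$ diverges. The index $M_\gamma(0)$ drops
by one when $a_{1D}$ passes from negative to positive values, and rises by one in the
opposite case. This gives $n_+-n_-={\cal N}$ and completes the proof of (II).

The lower bound (\ref{count}) can be attained. Suppose that $U$ has a core and that $r^2U$ is
nonincreasing, as for hard spheres and inverse powers. Then $U\ge0$ and ${\cal N}=1$. On
${\cal E}_\gamma^0$,
\begin{equation}
 q_\gamma[f]\ge\frac1{4\pi}\int e^{-\gamma\rho^2}|\nabla(hf)|^2d^3r+\int Uf^2d\nu>0
 \qquad(f\ne0).
\end{equation}
Hence no nonzero solution has $A=0$, and $a_{1D}$ is the minimum of $q_\gamma$ subject to
$A=1$. In units of $a_\perp$ the potential is $\gamma^{-1}U(r/\sqrt\gamma)$. Raising $\gamma$
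lowers it nowhere and raises it on an open shell. If $a_{1D}/a_\perp$ were the same at two
values of $\gamma$, the minimizer for the larger value would also solve the equation for the
smaller one, and would vanish on that shell. Unique continuation forbids this. Thus
$a_{1D}/a_\perp$ is strictly increasing, and there is exactly one CIR.

We turn to the Feshbach interpretation and statement (III). The operator $H_e$ of
Ref.~\cite{BMO} is defined by restricting the quadratic form of $H$ to functions with
$f_0=0$. It satisfies $H_e\ge4\gamma+\inf U$, so it has no negative level for large $\gamma$.
Since $f_0=0$ implies $\int Pf\,d\nu=0$, claim (c) shows that it has at most $N$ negative
levels for small $\gamma$. For the converse, take again the $N$-dimensional space of
compactly supported functions used for (\ref{weak}). Replace each $f$ by
$f-f_0(z)\eta(\sqrt\gamma\rho)$, where $\eta$ is smooth, is supported in $(1,2)$ and has unit
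transverse average. The result lies in the excited modes. The correction has amplitude
$O(\gamma)$, occupies a volume $O(1/\gamma)$ and does not overlap $f$. It therefore changes
the energy by $O(\gamma)$, and all $N$ negative directions survive. This proves (III).

The net number of closed-channel crossings thus exceeds the net number of resonances by
\begin{equation}
 N-{\cal N}=N_0-\theta(a).
\end{equation}
The two agree if there is one $s$-wave level and $a>0$, or none and $a<0$. These are exactly
the two situations that the pseudopotential describes, and the counts differ in all others.
For example, a hard sphere has a CIR although $H_e\ge4\gamma$ never comes down to the
threshold.

It remains to prove (IV), for which we use a transversality argument of the kind familiar
from Ref.~\cite{Uhlenbeck}. We begin with a property of potentials that vanish for $r>R$.
{\it If $\psi\ne0$ is a zero-width state and $\psi_*\ne0$ is any threshold solution at the
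same $\gamma$, then the integral of $\psi\psi_*$ over a sphere of radius $r$ is nonzero for
all large $r$.}

For $|z|>R$, each solution is a sum of terms $e^{-y/2}L_m(y)\,p_m\,e^{-\kappa_m|z|}$. Here
$y=\gamma\rho^2$, $L_m$ is a Laguerre polynomial and $\kappa_m=2\sqrt{m\gamma}$. The factor
$p_0$ is proportional to $A|z|-B$, and the other $p_m$ are constants. By unique continuation
some term is nonzero. Let $n\ge1$ and $m\ge0$ be the lowest indices present in $\psi$ and
$\psi_*$. Because $|e^{-y/2}L_j(y)|\le1$ for all $j$, the higher terms of $\psi_*$ sum to
$O(e^{-\kappa_{m+1}|z|})$, uniformly in $\rho$. At large $\rho$, the functions
$e^{-\gamma\rho^2/4-\kappa_m|z|}$ and $e^{-\gamma\rho^2/4}h$ are supersolutions of $H\psi=0$.
The maximum principle then gives
\begin{equation}\label{decay}
 |\psi_*|\le c\,(1+|z|)\,e^{-\kappa_m|z|-\gamma\rho^2/4}\qquad(r>R+1),
\end{equation}
with $c$ now depending on the solution. The same statements hold for $\psi$, with $n$ in
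place of $m$.

On the sphere $\rho^2\ge r(r-|z|)$, so by (\ref{decay}) only the polar caps $r-|z|<1$ matter.
Put $\kappa=\kappa_n+\kappa_m>0$ and $z=\sqrt{r^2-y/\gamma}$. For some $\delta>0$, the
surface integral is a nonzero constant times
\begin{equation}
 re^{-\kappa r}\Big[\int_0^{\gamma(2r-1)}e^{-y}L_n(y)L_m(y)G(y)\,dy+O(e^{-\delta r})\Big],
 \qquad G=\frac{p_m}{z}\,e^{\kappa(r-z)} .
\end{equation}
We have $G^{(j)}(0)=G(0)(\kappa/2\gamma r)^j[1+O(1/r)]$, and $G^{(j)}=O(G(0)r^{-j})$
throughout the range of integration. The moments $\int_0^\infty y^jL_nL_me^{-y}dy$ vanish for
$j<|n-m|$ but not for $j=|n-m|$. By Taylor's theorem the bracket is asymptotic to a nonzero
multiple of $G(0)r^{-|n-m|}$, which proves the property.

Fix a compact interval $I\subset(0,\infty)$. Let $Z_I$ be the set of $v\in X$ for which $U+v$
has a zero-width state at some $\gamma\in I$. The compactness argument in (a) is unchanged if
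the potentials also converge in $X$. Under it, threshold solutions converge to threshold
solutions, and $A$ and $B=q_\gamma(f,\chi)$ converge. Thus $Z_I$ is closed. By Baire's
theorem it suffices to show that $Z_I$ has no interior. Those $v$ for which $U+v$ has finite
range are dense in $X$. We therefore need only remove the zero-width states of a finite-range
potential $U$ by an arbitrarily small perturbation.

Whenever there is a zero-width state $\psi$, there is a second threshold solution
$\tilde\psi$, and we take the two to be orthonormal with respect to $S$. The triples
$(\gamma,\psi,\tilde\psi)$ with $\gamma\in I$ form a compact set under local $L^2$
convergence. By the property just proved, the spherical integrals of $\psi^2$ and
$\psi\tilde\psi$ are linearly independent functions of $r$. Hence there are finitely many
compactly supported $w_1,\ldots,w_J\in X$ such that the $2\times J$ matrix with entries
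$\langle\psi|w_j|\psi\rangle$ and $\langle\tilde\psi|w_j|\psi\rangle$ has rank two for every
triple. By compactness, this remains true for the triples of $U+\sum_j\xi_jw_j$ when
$\xi\in\mathbb R^J$ is small.

Take two such sets of data, $(\xi,\gamma,\psi,\tilde\psi)$ and
$(\xi',\gamma',\psi',\tilde\psi')$. For both $\psi_*=\psi$ and $\psi_*=\tilde\psi$, Green's
identity gives
\begin{equation}\label{green}
 \sum_j(\xi_j'-\xi_j)\langle\psi_*|w_j|\psi'\rangle
 =(\gamma-\gamma')\,\langle\psi_*|(\gamma+\gamma')\rho^2-2|\psi'\rangle .
\end{equation}
For normalized solutions, (\ref{decay}) holds with a uniform constant if we use the exponent
$\kappa_1$ for $\psi'$ and $\kappa_0=0$ for $\psi_*$. So there are no boundary terms, and the
matrix element on the right is uniformly bounded. Near any one set of data, a fixed
$2\times2$ minor on the left is bounded away from zero. Equation (\ref{green}) then makes two
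of the $\xi_j$ Lipschitz functions of $\gamma$ and the other $J-2$. These values of $\xi$ lie
in a Lipschitz image of a subset of $\mathbb R^{J-1}$, which has measure zero. Countably many
such neighborhoods cover all the data. Almost every small $\xi$ is therefore free of
zero-width states for $\gamma\in I$, and (IV) follows.

We close with some consequences. By (II) and (IV), a generic potential with a core and $a>0$
has a true divergence of $g_{1D}$, whatever its range. In a very tight guide $g_{1D}$ tends
to the finite value $-\hbar^2/\mu a$, whereas Eq.~(\ref{olsh}) makes it diverge. The extra
dimer that the pseudopotential supports for $a<0$ is lost in this limit, since $n_b$ returns
to $N_0$. For any repulsive potential, the zero-energy solution $f=u/r$ with $u\sim r-a$ obeys
$u\ge\max(r-a,0)$ by convexity. Using it as a trial function in (\ref{comp}) gives
\begin{equation}
 a_{1D}\le a-\int_a^\infty W(r)(r-a)^2dr .
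\end{equation}
The right side depends only on $a$ and $a_\perp$, and $a_{1D}$ cannot vanish while it is
negative.

The count (\ref{count}) does not locate the resonances or give their widths, and it does not
cover potentials without a core. For neutral atoms, one expects the resonances due to deep
rotational levels to lie at unattainable trap frequencies. The regime in which $a_\perp$ is
comparable with the range should be easier to reach with an atom scattering from a tightly
trapped ion \cite{Melezhik}, whose $r^{-4}$ interaction is within the class treated here.

\begin{thebibliography}{99}
\bibitem{Kinoshita} T. Kinoshita, T. Wenger, and D. S. Weiss, Science {\bf 305}, 1125 (2004).
\bibitem{Haller09} E. Haller {\it et al.}, Science {\bf 325}, 1224 (2009).
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. {\bf 81}, 938 (1998).
\bibitem{Haller10} E. Haller {\it et al.}, Phys. Rev. Lett. {\bf 104}, 153203 (2010).
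\bibitem{Moritz} H. Moritz, T. St\"oferle, K. G\"unter, M. K\"ohl, and T. Esslinger,
Phys. Rev. Lett. {\bf 94}, 210401 (2005).
\bibitem{BMO} T. Bergeman, M. G. Moore, and M. Olshanii, Phys. Rev. Lett. {\bf 91}, 163201
(2003); arXiv:cond-mat/0210556.
\bibitem{Naidon} P. Naidon, E. Tiesinga, W. F. Mitchell, and P. S. Julienne, New J. Phys.
{\bf 9}, 19 (2007).
\bibitem{Granger} B. E. Granger and D. Blume, Phys. Rev. Lett. {\bf 92}, 133202 (2004).
\bibitem{Kim} J. I. Kim, J. Schmiedmayer, and P. Schmelcher, Phys. Rev. A {\bf 72}, 042711
(2005).
\bibitem{Giannakeas} P. Giannakeas, F. K. Diakonos, and P. Schmelcher, Phys. Rev. A
{\bf 86}, 042703 (2012).
\bibitem{Hess} B. He{\ss}, P. Giannakeas, and P. Schmelcher, Phys. Rev. A {\bf 89}, 052716
(2014).
\bibitem{Astra} G. E. Astrakharchik, D. Blume, S. Giorgini, and B. E. Granger, Phys. Rev.
Lett. {\bf 92}, 030402 (2004).
\bibitem{Melezhik} V. S. Melezhik and A. Negretti, Phys. Rev. A {\bf 94}, 022704 (2016).
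\bibitem{Levinson} N. Levinson, Kgl. Danske Vidensk. Selsk. Mat.-Fys. Medd. {\bf 25}, No.~9
(1949).
\bibitem{Kohn} W. Kohn, Phys. Rev. {\bf 74}, 1763 (1948).
\bibitem{RSO} L. Rosenberg, L. Spruch, and T. F. O'Malley, Phys. Rev. {\bf 118}, 184 (1960).
\bibitem{LY} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{AHS} J. Avron, I. Herbst, and B. Simon, Duke Math. J. {\bf 45}, 847 (1978), which
contains Lieb's result; Commun. Math. Phys. {\bf 79}, 529 (1981).
\bibitem{Uhlenbeck} K. Uhlenbeck, Am. J. Math. {\bf 98}, 1059 (1976).
\end{thebibliography}
\end{document}
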